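# Ample line bundles on blown up varieties of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be an ample divisor on a smooth complex projective variety of dimension $d\ge2$. On the blow up at $k$ general points consider $L=nH'-E_1-\dots-E_k$, where $H'$ is the pullback of $H$. For $n\ge3$ we prove that $L$ is ample exactly when $L^d>0$ and the corresponding divisor for a single point is ample. The second condition is automatic for $n\ge d$. The criterion extends to $n=1,2$ once the volume exceeds a bound depending only on $d$. For $\mathbb Q$-divisors, a self-intersection exponentially small in $k$ suffices.

## Introduction

Let $X$ be a smooth complex projective variety of dimension $d\ge 2$ and $H$ an ample divisor on $X$. Blow up $k\ge1$ general points, with exceptional divisors $E_i$, and denote pullbacks by a prime. We ask for which $n$ and $k$ the divisor
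$$L=nH'-\sum_{i=1}^kE_i$$
is ample.

Two conditions are necessary. One is $L^d=n^dH^d-k>0$. The other is $n\,\varepsilon(H)>1$, where $\varepsilon(H)=\inf_C (H.C)/\operatorname{mult}_pC$ is the Seshadri constant at a very general point $p$. We prove that **for $n\ge3$ these two conditions are sufficient, in every dimension**. In particular, for $n\ge\max\{3,d\}$ the divisor $L$ is ample if and only if $L^d>0$. If $n^dH^d>\max\{2^d,10d^5\}$, the two conditions are sufficient without any restriction on $n$. The bound $n\ge 3$ is optimal for all $d$, and the volume bound is optimal for $d\ge28$.

For surfaces the criterion with $n\ge3$ is due to Küchle [K1], and for the plane also to Xu [Xu]. Angelini [An] treated $\mathbb P^3$. Küchle derives his criterion from the ampleness of $M=aH'-\sum E_i$ for rational $a>2$ and $M^2\ge2$. His extension to higher dimensions [K2] requires $a^dH^d>k^d/(k-1)^{d-1}$, and hence $M^d>d-1$. For $a\ge3$ our Theorem replaces these margins by one that is at most $1$ and decays exponentially in $k$, uniformly in $X$ and $H$.

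OpenAI [O1], [O2] recently showed that multipoint Seshadri constants are maximal beyond a number of points depending on $(X,H)$. By Ito [It] and Laface–Ugaglia [LU], more than $(2q)^dH^d$ points suffice if $X\ne\mathbb P^d$ and $qH$ is very ample, or by [It] just base point free. This answers our question for $n>2q$. However, $q$ admits no bound in terms of $d$, as products of curves of large gonality show. Our argument needs no sections of small multiples of $H$ and does not use these results.

The idea is to let a group of points collide to a weighted point, of which a thin layer depends on a free parameter. Curves that meet this layer are easily controlled. For all other curves the layer can be removed, and this enlarges the margin. We then repeat the step with the next group.

## Proofs

Fix an ample $\mathbb Q$-divisor $A$ on $X$. Curves are reduced and irreducible.

A *weight* is a vector $w=(w_1,\dots,w_d)$ of positive rational numbers, and its volume is $w_1\cdots w_d$. We write $[c,b]=(c,b,1,\dots,1)$. Given holomorphic coordinates $z$ centred at $p$ and a branch $\gamma$ of a curve at $p$, put
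$$\lambda_w(\gamma)=\min_i\ w_i\operatorname{ord}_\gamma z_i .$$
A *system* $W$ is a finite formal sum of weights, and $\operatorname{vol}W$ is the sum of their volumes. A *placement* of $W$ assigns distinct points with coordinates to its summands. Summing over all branches of a curve $C$ at these points defines $\lambda_W(C)$. We say that $W$ *fits* if for some placement and some $\eta>0$
$$A.C\ge(1+\eta)\,\lambda_W(C)\quad\text{for all curves }C .$$
This property persists if we decrease entries or omit summands.

The condition is open in the following sense. For a finite subscheme $Z\subset X$, let $\lambda_Z(C)$ be the degree of the divisor which $Z$ cuts on the normalization of $C$. Blow up the universal subscheme over the Hilbert scheme of points of $X$. On the fibre over $Z$, the class $A+t\,\mathcal O(1)$ is ample for small $t>0$, and it is nef exactly when $A.C\ge t\lambda_Z(C)$ for all $C$. So it is ample exactly when this inequality holds with some $(1+\eta)t$ in place of $t$. By [Laz, 1.2.17] this is a Zariski open condition on $Z$.

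For $N$ divisible enough, a placement of $W$ defines a subscheme $Z$ with local ideals $(z_1^{Nw_1},\dots,z_d^{Nw_d})$, and $\lambda_Z=N\lambda_W$. In particular, the system $k[1,1]$ consisting of $k$ copies of $[1,1]$ fits if and only if $A'-\sum_{i=1}^k E_i$ is ample for general points.

Our main tool consists of three operations on systems. The first applies an idea of [K2] to an infinitely near point: a divisor chosen in advance contains no curve through a general point. The other two are collisions of points in the spirit of [Bi] and [RR].

**Proposition.** *Let $W$ be a system.*

*(a) Let $w$ be a weight, let $c\ge w_1$ be rational, and let $l_2,\dots,l_d$ be positive integers with $l_iw_i\le w_1$. If $W+w$ fits and*
$$\operatorname{vol}W+\frac{c^d}{l_2\cdots l_d}<A^d,$$
*then $W+(c,w_2,\dots,w_d)$ fits.*

*(b) If $W+[c+c',b]$ fits, then $W+[c,b]+[c',b]$ fits.*

*(c) Let $u,v$ be positive integers with $u/c+1/b=1$ and $bc\ge v$. If $W+[c,b]$ fits, then $W+v[1,1]$ fits.*

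*Proof.* (a) Choose a placement showing that $W+w$ fits, with $w$ placed at $(p,z)$. Put $l_1=1$ and $\bar w=(c/l_1,\dots,c/l_d)$, and place $\bar w$ at $(p,z)$ as well.

For a weight $\omega$, the number of monomials $z^\alpha$ with $\sum\alpha_i/\omega_i<(1+\eta)N$ is asymptotic to $(1+\eta)^d\operatorname{vol}(\omega)N^d/d!$. Hence for small $\eta>0$ and large divisible $N$ there is a divisor $D\in|NA|$ whose local equations contain none of these monomials, for any summand $\omega$ of $W+\bar w$. Then
$$A.C\ge(1+\eta)\,\lambda_{W+\bar w}(C)\quad\text{for all }C\not\subset D.\tag{$*$}$$

Give $z_i$ the degree $l_i$, and let $F$ be the lowest homogeneous part of the equation of $D$ at $p$. For $i\ge2$ replace $z_i$ by $z_i-\theta_iz_1^{l_i}$, where $\theta$ is small and $F(1,\theta_2,\dots,\theta_d)\ne0$. By openness, the new placement still shows that $W+w$ fits. The substitution is homogeneous, so the conditions on $D$, and with them $(*)$, remain valid. Moreover, $F$ now contains a pure power of $z_1$.

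Suppose that $C$ has a branch $\gamma$ at $p$ with $\operatorname{ord}_\gamma z_i>l_i\operatorname{ord}_\gamma z_1$ for all $i\ge2$. Along $\gamma$, that pure power is the unique term of least order in the equation of $D$. Thus $C\not\subset D$. Since $c/l_i\ge w_i$, the required inequality follows from $(*)$.

Otherwise each branch $\gamma$ of $C$ at $p$ satisfies $w_i\operatorname{ord}_\gamma z_i\le w_1\operatorname{ord}_\gamma z_1$ for some $i\ge2$. Raising $w_1$ to $c$ then leaves $\lambda_w(\gamma)$ unchanged, and the inequality holds because $W+w$ fits.

For (b) and (c) we use the following observation. Suppose that $W+w$ fits, with $w$ placed at $(p,z)$. Give $z_i$ the degree $1/w_i$, and consider polynomials
$$f_i=z_i^{Nw_i}+(\text{terms of degree}<N),\qquad i=1,\dots,d.$$
Suppose that a system $W'$ has a placement in $\mathbb C^d$ with $\operatorname{ord}_\gamma f_i\ge N\lambda_{W'}(\gamma)$ for all $i$ and all branches $\gamma$ at its points. Then $W+W'$ fits.

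Indeed, after taking powers of the $f_i$ we may assume that $N$ clears the denominators of $W$. For a sufficiently divisible integer $\mu>0$, the polynomials
$$\tau^{\mu N}f_i(\tau^{-\mu/w_1}z_1,\dots,\tau^{-\mu/w_d}z_d)$$
define a flat family of finite schemes. Its member at $\tau=0$ has ideal $(z_1^{Nw_1},\dots,z_d^{Nw_d})$. The members for small $\tau\neq0$ are rescaled copies of $\{f_1=\dots=f_d=0\}$ near $p$. So the observation follows from openness.

(b) Take $w=[c+c',b]$, $f_1=z_1^{Nc}(z_1-1)^{Nc'}$, and $f_i=z_i^{Nw_i}$ for $i\ge2$.

(c) Give $z_1,z_2$ the degrees $1/c,1/b$, and let $P_m\subset\mathbb C[z_1,z_2]$ be the space of polynomials of degree $<m$. The polynomial $g=z_1^uz_2-1$ has degree $1$. Choose distinct points $q_1,\dots,q_v$ on the smooth curve $Y=\{g=0\}\cong\mathbb C^*$. We claim that
$$P_{m+1}\longrightarrow\bigoplus_{j=1}^v\mathcal O_{\mathbb C^2,q_j}/\mathfrak m_{q_j}^m$$
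is surjective for every $m\ge0$.

The case $m=0$ is trivial. By induction, $gP_m$ maps onto the multiples of $g$, so it is enough to prove surjectivity after restriction to $Y$. The restriction of $P_{m+1}$ contains $z_1^\nu$ for every integer $\nu$ with $-mub\le\nu\le mc$. This is clear for $\nu\ge0$. For $\nu<0$ put $\kappa=\lceil-\nu/u\rceil$. Then $z_1^\nu$ is the restriction of $z_1^{\nu+u\kappa}z_2^\kappa$, whose degree is
$$\kappa+\frac\nu c<1-\frac{\nu}{ub}\le m+1 .$$
The number of these consecutive exponents exceeds $m(ub+c)-1=mbc-1$, so it is at least $mv$. Hermite interpolation proves the claim.

Now choose $N$ so large that $W+w$ fits, where $w$ is the weight $[c,b]$ with all entries multiplied by $(N+1)/N$. We may also assume that $(N+1)b$ and $(N+1)c$ are integers. By the claim there are polynomials
$$f_1\in z_1^{(N+1)c}+P_{N+1},\qquad f_2\in z_2^{(N+1)b}+P_{N+1}$$
vanishing to order at least $N$ at every $q_j$. Put $f_i=z_i^{N+1}$ for $i\ge3$, and apply the observation to the points $(q_j,0,\dots,0)$. $\square$

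These operations lead to our main result.

**Theorem.** *Let $A$ be an ample $\mathbb Q$-divisor with $\varepsilon(A)>1$. Let $\delta$ be the least degree $A^{d-1}.D$ of a prime divisor $D$ through a very general point. On the blow up at $k$ general points put*
$$M=A'-\sum_{i=1}^kE_i .$$

*(1) Suppose that $\delta>2^{d-1}$ and $A^d\ge3^d$, as is the case for $A=aH$ with rational $a\ge3$. Then $M$ is ample if*
$$M^d\ \ge\ \min\Bigl\{1,\ \exp\Bigl(-\frac{k-3^d-12}{5d+5}\Bigr)\Bigr\}.$$

*(2) Suppose that $\delta\ge2$ and $A^d>\max\{2^d,10d^5\}$. Then $M$ is ample if $M^d\ge1$.*

*Proof.* Put $u=1$ in case (1) and $u=2d-2$ in case (2). Set
$$\beta=1+\frac1u,\qquad h=u(u+1),\qquad v=\beta h=(u+1)^2 .$$
In both cases $\delta>\beta^{d-1}$ and $A^d>\max\{2^d,2\beta^d\}$. We shall use the functions
$$\varphi(j)=\frac{j^d}{(j-1)^{d-1}},\qquad \psi(j)=\frac{(j+1)^d}{\lfloor j/\beta\rfloor\, j^{d-2}}\qquad(j\ge2).$$
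The function $\varphi$ decreases for $j\le d$ and increases for $j\ge d$, while $\varphi(j)-j$ decreases throughout. Bernoulli's inequality gives $\varphi(j)\le j^2/(j-d+1)<j+d$ for $j>d(d-1)$.

*Enlarging the margin.* Call positive rational numbers $\sigma_0,\dots,\sigma_r$ a *chain* if $\sigma_0\le M^d$ and there are rational numbers $0<x_i<1$ with
$$v(1-x_i)^{-d}<v+\sigma_{i-1},\qquad \sigma_i\le\sigma_{i-1}+\frac{vx_i}{u+x_i}\qquad(1\le i\le r).$$
A chain can always be continued by
$$\sigma_i=\sigma_{i-1}+\frac{4\sigma}{5ud+1},\qquad\text{where }\sigma=\min\{1,\sigma_{i-1}\}.\tag{$**$}$$
To see this, take $x_i=\sigma/(d(v+\sigma))$ and use $(1-x_i)^d>1-dx_i$ and $v\ge4$.

Suppose that we have a chain with $k=rv+s$ and $s\ge1$. Put
$$b_i=\frac{u+1}{u+x_i}<\beta,\qquad c_i=\frac h{1-x_i},\qquad W_i=[h,b_1]+\dots+[h,b_i]+(k-iv)[1,1].$$
Since $v-hb_i=vx_i/(u+x_i)$, induction gives $\operatorname{vol}W_i+\sigma_i\le A^d$.

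If $W_i$ fits, then so does $W_{i-1}$. Indeed, apply (a) to the summand $[h,b_i]$ with $l_2=u^2$ and $l_3=\dots=l_d=h$. The other summands have total volume at most $A^d-v-\sigma_{i-1}$, and
$$\frac{c_i^d}{u^2h^{d-2}}=v(1-x_i)^{-d}<v+\sigma_{i-1}.$$
So $[h,b_i]$ may be replaced by $[c_i,b_i]$. We have $u/c_i+1/b_i=1$, and $b_ic_i\ge v$ because $(1-x_i)(u+x_i)\le u$. By (c), the summand $[c_i,b_i]$ may in turn be replaced by $v[1,1]$.

As $W_0=k[1,1]$, it remains to show that $W_r$ fits.

*The last system.* We claim that $W_r$ fits if there is an integer $1\le s_0\le s$ such that

(i) $\psi(j)<A^d$ for all integers $2\le j<rh+s_0$, and

(ii) $\varphi(j)<s+\sigma_r$ for all integers $s_0<j\le s$.

By the Lemma below, $[\beta,\beta]$ fits. Since $2^d<A^d$, so does $[2,\beta]$, by (a) with all $l_i=1$. Condition (i) lets us pass from $[j,\beta]$ to $[j+1,\beta]$, by (a) with $l_2=\lfloor j/\beta\rfloor$ and $l_3=\dots=l_d=j$. Thus $[rh+s_0,\beta]$ fits. Applying (b) and decreasing entries, we find that
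$$[h,b_1]+\dots+[h,b_r]+[s_0,1]$$
fits. The first $r$ summands have total volume at most $A^d-s-\sigma_r$. Hence (ii) lets us pass from $[j-1,1]$ to $[j,1]$ in the last summand, by (a) with all $l_i=j-1$, until we reach $[s,1]$. Finally, (b) replaces $[s,1]$ by $s[1,1]$. This proves the claim.

*Proof of (1).* Here $h=2$ and $v=4$, and we take $s_0=1$. Since $A^d\ge3^d$, we may assume $k\ge3^d-1$. Put
$$t=\max\Bigl\{0,\Bigl\lceil\frac{k-3^d-12}{4}\Bigr\rceil\Bigr\},\qquad \sigma_0=\Bigl(\frac{5d+1}{5d+5}\Bigr)^t\le\exp\Bigl(-\frac{4t}{5d+5}\Bigr)\le M^d .$$
After $t$ steps of type $(**)$ we reach $\sigma_t=1$. We add $r_0$ further steps as specified below. Then $r=t+r_0$ and $s\ge3^d-1-4r_0$. If $t>0$, we even have $s\ge3^d+9-4r_0$.

- For $d=2$ take one step $(**)$. Then $s\ge4$ and $\sigma_r=15/11>4/3=\varphi(4)-4$.
- For $d=3$ take four steps with $x=\frac1{14},\frac1{12},\frac1{10},\frac2{17}$. The values of $4(1-x)^{-3}-4$ are less than $1,\ 1.2,\ 1.5,\ 1.9$ respectively. The increments of the chain are $\frac4{15},\frac4{13},\frac4{11},\frac8{19}$. Then $s\ge10$ and $\sigma_r>2.35>\varphi(10)-10$.
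- For $d\ge4$ take $r_0=\lceil(d-1)(5d+1)/4\rceil$ steps $(**)$, so that $\sigma_r\ge d$. For $d=4$ we get $s\ge16$, and for $d\ge5$ we get $s\ge3^d-5d^2+4d-3\ge2^d$. In either case $s>d(d-1)$.

In all cases $\varphi(2)=2^d\le s$ and $\varphi(s)<s+\sigma_r$, which gives (ii).

For (i), first exclude the case $d=2$, $t=0$. Then $s\ge\max\{10,2^d\}$. The numbers $\psi(2)=9(3/2)^{d-2}$ and $\psi(3)=16(4/3)^{d-2}$ are less than $k$. The formulas
$$\psi(2i)=4i\Bigl(1+\frac1{2i}\Bigr)^d,\qquad \psi(2i+1)=4(i+1)\Bigl(1+\frac1i\Bigr)\Bigl(1+\frac1{2i+1}\Bigr)^{d-2}$$
show, on expanding, that $\psi(j)-4\lceil j/2\rceil$ decreases along the even and along the odd integers. For $4\le j\le2r$ it follows that
$$\psi(j)-4r\le\max\bigl\{8(5/4)^d-8,\ 18(6/5)^{d-2}-12\bigr\}\le\max\{10,2^d\}\le s .$$
Hence $\psi(j)\le k<A^d$.

If $d=2$ and $t=0$, then $r=1$ and we argue directly. As $(b_1+1)^2<9\le A^2$, the Lemma and (a) show that $[b_1+1,2]$ fits. By (b), so does $[b_1,2]+[1,1]$. Interchanging the coordinates at the first point, we see that $[2,b_1]+[1,1]$ fits. This is all that (i) was used for.

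*Proof of (2).* We may assume $k\ge10d^5-1$. Start from $\sigma_0=1$ and take $r=\lceil(d-1)(5ud+1)/4\rceil$ steps $(**)$. Then $\sigma_r\ge d$. From $v<4d^2$ and $4r\le10d(d-1)^2+d+2$ we obtain $s\ge10d^4$. Thus (ii) holds with $s_0=d$.

For (i), note that $\beta\le3/2$ and $\psi(j)=\varphi(j+1)\,j/\lfloor j/\beta\rfloor\le2\varphi(j+1)$. For $2\le j<d^2$ this gives
$$\psi(j)\le2\max\{\varphi(3),\varphi(d^2)\}\le\max\{4(3/2)^d,\ 2d^2+2d\}\le\max\{2^d,10d^5\}<A^d .$$
For $d^2\le j<rh+d$ we have
$$\psi(j)<(j+1+d)\,\frac{\beta j}{j-\beta}\le\beta(j+d+7)\le rv+3d+9<k<A^d .$$
So the Theorem is reduced to the following statement.

**Lemma.** *Let $\beta\ge1$ be rational. If $\varepsilon(A)>1$, $\delta>\beta^{d-1}$ and $A^d>2\beta^d$, then $[\beta,\beta]$ fits.*

*Proof of the Lemma.* Choose a large divisible $N$ and an integer $m>N\beta$ with
$$h^0(NA)>2\binom{m-1+d}{d}.$$
Let $K_j(q)$ be the space of sections of $NA$ vanishing to order at least $m+j$ at $q$. These spaces form vector bundles $K_j$ over a dense open set $U\subset X$. Let $p$ be very general, and let $B\ne X$ be the base locus of $K_0(p)$.

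We first show that every divisorial component $D$ of $B$ through $p$ is smooth at $p$. We use the differentiation argument of [EKL, Proposition 2.3] and a count of jets as in [Na].

The base loci of the spaces $K_0(q)$ form a closed subset of $U\times X$. Let $\mathcal D$ be a component of it containing $\{p\}\times D$. Since $p$ is general, $\mathcal D$ is a divisor and contains the diagonal. It therefore dominates $X$, so some vector field in the direction of $U$ is generically transversal to $\mathcal D$. Differentiation along this field maps local sections of $K_{j+1}$ to local sections of $K_j$, and it lowers their order along $\mathcal D$ by one. By induction, every element of $K_j(p)$ vanishes to order at least $j+1$ along $D$.

The term of degree $m+j$ of such an element is thus divisible by the $(j+1)$-st power of the leading form of $D$ at $p$. If $\operatorname{mult}_pD\ge2$, then $\dim K_j(p)/K_{j+1}(p)$ is at most the number of monomials of degree $m-2-j$ in $d$ variables. Summing over $j\ge0$ gives
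$$h^0(NA)\le\binom{m-1+d}d+\binom{m-2+d}d,$$
a contradiction.

Each such $D$ is therefore smooth at $p$, and it satisfies $A^{d-1}.D>\beta^{d-1}$. Counting conditions on $D$, we find a nonzero section of some multiple $N_DA|_D$ whose order at $p$ exceeds $N_D\beta$. Let $B_0$ be the union of the zero sets of these finitely many sections and of the non-divisorial components of $B$. It has codimension at least two in $X$. Choose coordinates at $p$ so that the plane $z_3=\dots=z_d=0$ in $T_pX$ contains no nonzero vector of the tangent cone of $B_0$.

Let $C$ be a curve through $p$. If $C\not\subset B_0$, then either an element of $K_0(p)$ or one of the sections just chosen restricts to a nonzero section on $C$. Hence, with $\eta>0$ independent of $C$,
$$A.C\ge(1+\eta)\beta\operatorname{mult}_pC\ge(1+\eta)\lambda_{[\beta,\beta]}(C).$$
If $C\subset B_0$, then on each branch of $C$ at $p$ the least order is attained by some $z_i$ with $i\ge3$. So $\lambda_{[\beta,\beta]}(C)=\operatorname{mult}_pC$, and $A.C\ge\varepsilon(A)\,\lambda_{[\beta,\beta]}(C)$. This proves the Lemma and the Theorem. $\square$

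**Corollary.** *Let $L=nH'-\sum_{i=1}^kE_i$ with positive integers $n$ and $k$. Suppose that $n\ge3$ or that $n^dH^d>\max\{2^d,10d^5\}$. Then $L$ is ample if and only if $L^d>0$ and $n\,\varepsilon(H)>1$.*

*In particular, for $n\ge\max\{3,d\}$ the divisor $L$ is ample if and only if $L^d>0$.*

*Proof.* Both conditions are necessary. Assume that they hold, and put $A=nH$. Since $L^d$ is an integer, $L^d\ge1$. If $n\ge3$, part (1) of the Theorem applies.

In the other case we use that $A'-\varepsilon(A)E$ is nef on the blow up at a very general point. Intersecting with strict transforms of divisors gives $\delta\ge\varepsilon(A)^{d-1}>1$. As $\delta$ is an integer, part (2) applies.

The last assertion follows from the known bounds $\varepsilon(H)\ge1$ for $d=2$ [EL], $\varepsilon(H)\ge1/2$ for $d=3$, and $\varepsilon(H)>(3d+1)/(3d^2)$ for $d\ge4$ [Na, Theorems 0.2 and 0.3]. $\square$

## Remarks

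For $X=\mathbb P^d$, $nH=\mathcal O(2)$ and $k=2$, both necessary conditions hold, but $L$ has degree zero on the line joining the two points. So $n\ge3$ cannot be weakened to $n\ge2$ in any dimension. The same example has volume $2^d$, and $2^d\ge10d^5$ for $d\ge28$. In these dimensions the volume bound of the Corollary is therefore exact.

Part (1) of the Theorem also covers higher multiplicities. Let $m$ be a positive integer with $n\ge3m$ and $n\,\varepsilon(H)>m$, and let $k\ge3^d+12+5d(d+1)\log m$. Then $nH'-m\sum E_i$ is ample if and only if its top self-intersection is positive. Indeed, for $A=\frac nmH$ positivity means $M^d\ge m^{-d}$.

We have not been able to decide whether $M^d>0$ alone suffices in part (1). This would be a form of the Nagata–Biran–Szemberg conjecture with a threshold that is uniform in $X$. Each step of our proof uses up four points, so the method always leaves a positive margin.
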